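# A sharp form of Maclagan's theorem on antichains of monomial ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maclagan proved that antichains of monomial ideals are finite. We determine how large they can be. In $n\ge2$ variables, we find the maximum length of an antichain whose $t$-th member is generated in degree at most $d+t$, up to a bounded shift of $d$. We also compute the exact ordinal width of the poset of monomial ideals. Both results hold for every positively graded affine semigroup ring of dimension at least two. As a consequence we close the gap between the known bounds for controlled bad sequences in the minoring order.

## 1. Introduction

Let $n\ge 2$. Let $Q\subseteq\mathbb Z^n$ be a finitely generated monoid that generates $\mathbb Z^n$ as a group, with a linear map $\deg:\mathbb Z^n\to\mathbb Z$ that is positive on $Q\setminus\{0\}$. The polynomial ring is the case $Q=\mathbb N^n$ with total degree.

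An *ideal* of $Q$ is a nonempty set $I\subseteq Q$ with $I+Q\subseteq I$. These are the nonzero monomial ideals of the semigroup ring. Write $\deg I$ for the largest degree of a minimal generator. A sequence $I_0,I_1,\dots$ is *bad* if $I_j\not\subseteq I_i$ for all $i<j$. It is an *antichain* if this holds for all $i\ne j$.

Maclagan [8] proved that antichains are finite. By the ascending chain condition, so are bad sequences. There are two standard ways to measure this finiteness.

* The *width* $w(Q)$ is the ordinal rank of the tree of finite antichain sequences. The *maximal order type* $o(Q)$ is the rank of the tree of finite bad sequences. Allowing the zero ideal would add $1$ to $o$ and leave $w$ unchanged.
* Let $A_f(d)$ and $B_f(d)$ be the maximum lengths of an antichain and of a bad sequence, respectively, subject to $\deg I_t\le d+f(t)$ for all $t$.

Clearly $w\le o$ and $A_f\le B_f$. We call $f:\mathbb N\to\mathbb N$ a *control* if it is nondecreasing and primitive recursive, and $f(t)\ge t^\varepsilon$ for some $\varepsilon>0$ and all large $t$.

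Lengths are measured in the fast-growing hierarchy, where superscripts denote iteration:
$$F_0(x)=x+1,\qquad F_{\gamma+1}(x)=F_\gamma^{\,x+1}(x),\qquad F_{\gamma+\omega^{k+1}}(x)=F_{\gamma+\omega^k(x+1)}(x).$$
In the last clause, $\omega^{k+1}$ is the last term of the Cantor normal form. The function $F_\omega$ is a version of Ackermann's function. Put
$$\alpha_n=\omega^{n-1}\tbinom nn+\omega^{n-2}\tbinom n{n-1}+\dots+\omega\tbinom n2+\tbinom n1 .$$

### Previous results

The quantitative results I know of all concern $Q=\mathbb N^n$.

*Ordinal invariants.* Aschenbrenner and Pong [3] computed the height of the poset of monomial ideals and bounded its maximal order type. Altman and Weiermann [2] proved $o(\mathbb N^n)=\omega^{\alpha_n}$. Together with the height–width inequality of Kříž and Thomas [7], these results give
$$\omega^{\alpha_n-n}\le w(\mathbb N^n)\le\omega^{\alpha_n}.$$

*Lengths of bad sequences.* Pelupessy and Weiermann [10] constructed bad sequences of Ackermannian length in two variables, and of multiply recursive length in more variables; see also [9]. Balasubramanian [4] studied the equivalent minoring order on finite subsets of $\mathbb N^n$. He placed its length function between levels $\omega^{n-1}$ and $\omega^{n-1}\cdot2^n$ of the hierarchy, and left the gap as an open question. For $n=2$ and degree bound $(d+t)^2$, Altman and Weiermann [2, §4] proved a lower bound at level $\omega+2$. They remarked that it is essentially sharp, and stated their belief that more variables can be treated analogously.

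### New results

**Theorem A.** *Let $Q=\mathbb N^n$ with $n\ge2$. Then $w(\mathbb N^n)=\omega^{\alpha_n}$. Moreover, for every control $f$ there is a constant $c$ such that, for all $d\ge c$,*
$$F_{\alpha_n-1}^{\,d-c}(1)\ \le\ A_f(d)\ \le\ B_f(d)\ \le\ F_{\alpha_n-1}^{\,d+c}(1).$$

So the level is exactly $\alpha_n$ for every $n$, and antichains already attain it. The theorem also determines the function within its level, up to a bounded shift of $d$, which is new even for $n=2$. For example, antichains with $\deg I_t\le d+c+\sqrt t$ can be as long as any bad sequence with $\deg I_t\le d+2^{2^t}$, where $c$ depends only on $n$.

Theorem A is a special case of a result for all $Q$. A *face* of $Q$ is its intersection with a face of the cone it spans. Let $a_k$ be the number of faces of codimension $k$, and put
$$\alpha=\omega^{n-1}a_n+\dots+\omega a_2+a_1,\qquad \beta=\alpha-1 .$$
Since $a_1\ge2$, the ordinal $\beta$ is an infinite successor. Define $\Phi(j)=F_\beta^{\,j}(1)$ for $j\ge0$, and $\Phi(j)=0$ for $j<0$. Directly from the definitions,
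$$\Phi(x+1)\le F_\alpha(x)\le\Phi(2x)\qquad(x\ge1).\tag{1}$$

For a face $G$ and a set $S\subseteq\mathbb Z^n$, write $S_G=S+\mathbb ZG$. For a facet $G$ and $q\in Q$, let $\nu_G(q)$ be the number of ideals of the monoid $Q_G$ that are not contained in $q+Q_G$. Lemma 2 shows that $\nu_G$ is finite and linear. For normal $Q$, it is the lattice distance from $G$. Put
$$\nu=\sum_{G\text{ facet}}\nu_G,\qquad \kappa=\max_{0\ne q\in Q}\frac{\nu(q)}{\deg q}.$$
By linearity, the maximum is attained at a generator of $Q$.

**Theorem B.** *For every $Q$ as above, $w(Q)=o(Q)=\omega^\alpha$. For every control $f$ there is a constant $c$ such that, for all $d$,*
$$\Phi(\lfloor\kappa d\rfloor-c)\ \le\ A_f(d)\ \le\ B_f(d)\ \le\ \Phi(\lfloor\kappa d\rfloor+c).$$

For $\mathbb N^n$ we have $\alpha=\alpha_n$ and $\kappa=1$, which gives Theorem A. The value of $o$ in this case is the result of [2]. For the quadric cone $xy=zw$ with its standard grading, $\alpha=\omega^2+\omega\cdot4+4$ and $\kappa=2$. Section 5 derives the answer to Balasubramanian's question.

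**Sources of ideas.** The procedure in §3.1 is an effective version of the powerset bound of Abriola et al. [1]. Lemma 6 adapts an encoding of Abriola, Schmitz and Schnoebelen (see [4]) to arbitrary cones. Stacking one layer for each face follows [2]. The slowing down of ordinal sequences in Lemma 5 is standard in proof theory; compare [6]. The main new ingredients are the markers of §4.2, which produce antichains, and the translation arguments of §3.3 and §4.4, which reduce the error to a bounded shift.

## 2. Preliminaries

In Lemmas 2, 3, 4 and 6, and when we apply them, $c$ denotes a large enough integer depending only on $Q$ and its grading.

### 2.1. Ordinals

Each $F_\gamma$ is strictly increasing, satisfies $F_\gamma(x)>x$, and eventually dominates $F_\delta$ for $\delta<\gamma$. The $F_k$ with $k$ finite are primitive recursive, and every primitive recursive function is eventually dominated by one of them.

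We write $\oplus$ for the natural sum. For $\xi=\omega^{\gamma_1}m_1+\dots+\omega^{\gamma_l}m_l$ with $\gamma_1>\dots>\gamma_l$ and $m_i>0$, put $\|\xi\|=\max_i\{m_i,\|\gamma_i\|\}$. Put $\|0\|=0$.

**Fact 1** (Schmitz [11, Theorem 3.3]). *Let $\gamma<\omega^\omega$, $m\ge1$ and $x\ge\max(m,\|\gamma\|)$. The longest sequence $\omega^\gamma m>\xi_0>\dots>\xi_{L-1}$ with $\|\xi_t\|\le x+t$ has $L=F_\gamma^m(x)-x$.*

This is the cited theorem for the successor function, combined with the standard identity $H^{\omega^\gamma m}=F_\gamma^m$ for Hardy functions.

### 2.2. Faces

Fix nonzero generators $g_1,\dots,g_p$ of $Q$. Let $\pi:\mathbb N^p\to Q$ be the associated surjection, and put $\sigma=g_1+\dots+g_p$. For each proper face $G$, fix an integral linear form $\ell_G$ that vanishes on $G$ and is positive on $Q\setminus G$. Take $\ell_{\{0\}}=\deg$. Then $\ell_G\ge0$ on $Q_G$, and $\ell_G(\sigma)\ge1$.

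We use two standard facts about affine monoids [5, Chapter 2].

* If $G$ is the smallest face containing $w\in Q$, and $g\in G$, then $jw-g\in G$ for some $j\in\mathbb N$.
* There is $\theta\in Q$ such that $\theta+u\in Q$ for every lattice point $u$ of the cone spanned by $Q$.

**Lemma 2.** *Let $G$ be a facet.*

*(i) Every $u\in\mathbb Z^n$ with $\ell_G(u)\ge c$ lies in $Q_G$.*

*(ii) $\nu_G$ is finite and extends to an integral linear form that is a positive multiple of $\ell_G$.*

*Proof.* (i) Let $w$ be the sum of the generators in $G$. Every other facet form is positive on $w$. If $\ell_G(u)\ge\ell_G(\theta)$, then $u-\theta+jw$ is in the cone for large $j$. Hence $u+jw\in Q$.

(ii) Let $J\not\subseteq q+Q_G$ be an ideal of $Q_G$. By (i), it contains some $u$ with $\ell_G(u)<\ell_G(q)+c$, and hence every $v$ with $\ell_G(v)\ge\ell_G(q)+2c$. Also, $J$ is a union of cosets of $\mathbb ZG$, and only finitely many cosets have $0\le\ell_G<\ell_G(q)+2c$. So $\nu_G(q)$ is finite.

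An ideal not contained in $q+q'+Q_G$ is either not contained in $q+Q_G$, or has the form $q+J'$ for an ideal $J'\not\subseteq q'+Q_G$. Thus $\nu_G(q+q')=\nu_G(q)+\nu_G(q')$. Finally, $\nu_G(q)=0$ exactly when $q\in G$. ∎

### 2.3. Boxes

For a proper face $G$ and $v\in Q$, define the *box*
$$[v]_G=\{u\in Q: v-u\in Q_G\}.$$
It has *type* $G$ and *size* $\ell_G(v)$, which is the maximum of $\ell_G$ on it. A box is a down-set for divisibility in $Q$. In $\mathbb N^n$, boxes are the complements of the irreducible monomial ideals. We need the following properties.

* **(B1)** $[u]_G\subseteq[v]_H$ if and only if $G\subseteq H$ and $v-u\in Q_H$. For necessity, note that $\ell_H$ must be bounded on $u+G$. In particular, type and size are well defined.
* **(B2)** A box contained in a finite union of boxes is contained in one of them. This holds because $[v]_G$ is directed: any two of its elements divide a common element of $v+G$.
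* **(B3)** There are at most $(s+1)^p$ boxes of a given type $G$ and size at most $s$. Indeed, dropping the generators in $G$ from an expression for $v$ does not change $[v]_G$.
* **(B4)** For an ideal $I$, we have $[u]_G\subseteq Q\setminus I$ if and only if $u\notin I_G$.
* **(B5)** No point of $s\sigma+Q$ lies in a box of size less than $s$.

**Lemma 3.** *(i) The complement of an ideal $I$ is a finite union of boxes of size at most $c\deg I$.*

*(ii) The complement of a union of boxes of size at most $s$ is an ideal of degree at most $(s+1)\deg\sigma$.*

*Proof.* (i) Put $d=\deg I$. By Gordan's lemma, the monoid of triples $(a,b,b')\in(\mathbb N^p)^3$ with $\pi(a)=\pi(b)+\pi(b')$ is finitely generated. If $\pi(a)\in I$, choose such a triple with $\pi(b)$ a minimal generator of $I$. The coordinates of $b$ then sum to at most $d$. Write the triple as a sum of generators, and discard those whose middle part is zero. At most $d$ summands remain. So there is $a'\le a$ with $\pi(a')\in I$ and all coordinates at most $c_0d$, where $c_0$ depends only on $Q$.

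Now let $u=\pi(a)\notin I$. Let $w$ be the sum of those $g_i$ with $a_i\ge c_0d$, and let $G$ be the smallest face containing $w$. If $u+jw\in I$ for some $j$, the previous paragraph gives $a'\le a$ with $\pi(a')\in I$, a contradiction. Therefore $u+G$ misses $I$. So $G$ is proper and $u\in[u]_G\subseteq Q\setminus I$. The size of this box is at most $c_0d\,\ell_G(\sigma)$. Finiteness follows from (B3).

(ii) The complement is nonempty by (B5), so it is an ideal. Suppose it contains $u=\pi(a)$ with some $a_i\ge s+2$. Then $u-g_i$ also avoids each of the boxes $[v]_G$. Indeed, if $g_i\in G$, subtracting $g_i$ does not affect membership; otherwise $\ell_G(u-g_i)>s$. So minimal generators have all $a_i\le s+1$. ∎

For each ideal $I$, fix a set $X(I)$ of boxes as in Lemma 3(i).

## 3. Upper bounds

### 3.1. From bad sequences to ordinals

A *cell* is a family of boxes $\{[v+h]_G:h\in H\}$, specified by $v\in Q$ and faces $G\subseteq H$ with $G$ proper. Its *dimension* is $\dim H-\dim G$. A cell of dimension zero consists of one box. The boxes of type $G$ form a cell $Z_G$ of dimension $\operatorname{codim}G$.

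**Lemma 4.** *Let $P$ be a box of size at most $s$ in a cell $Z$ of positive dimension. The members of $Z$ that do not contain $P$ are covered by at most $cs$ cells of smaller dimension.*

*Proof.* Let $Z$ be specified by $v,G,H$, and let $b$ be a generator in $H\setminus G$. We claim that $H_G\setminus(b+H_G)$ is covered by finitely many sets $u+H'_G$, where $u\in H$ and $H'$ is a face with $G\subseteq H'\subsetneq H$.

Consider coefficient vectors supported on the generators in $H$. Those whose image avoids $b+H_G$ form a down-set, hence a finite union of sets $a+\mathbb N^T$. For one such set, put $w=\sum_{i\in T}g_i$. Let $w'$ be the sum of the generators in $G$, and let $H'$ be the smallest face containing $w+w'$. The image of $a+\mathbb N^T$ lies in $\pi(a)+H'$. If $H'=H$, then $j(w+w')-b\in H$ for some $j$. This gives $\pi(a)+jw\in b+H_G$, a contradiction. The claim follows. There are only finitely many triples $(G,H,b)$, so $c$ sets always suffice.

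Write $P=[v+h]_G$, where $h=b_1+\dots+b_l$ is a sum of $l\le s$ generators in $H\setminus G$. If $h'\in H$ and $P\not\subseteq[v+h']_G$, then $h'$ lies in
$$H_G\setminus(h+H_G)=\bigcup_{j=1}^l\Big(b_1+\dots+b_{j-1}+\big(H_G\setminus(b_j+H_G)\big)\Big).$$
Apply the claim to each $b_j$. ∎

A *class* consists of a finite set $\mathcal B$ of boxes and a finite list $Z_1,\dots,Z_r$ of cells of positive dimension. Its *weight* is $\bigoplus_j\omega^{\dim Z_j-1}$. An ideal $I$ *belongs* to the class if
$$\mathcal B\subseteq X(I)\subseteq\mathcal B\cup Z_1\cup\dots\cup Z_r .$$
Let $\mathcal C_0$ be the class with $\mathcal B=\emptyset$ and one cell $Z_G$ for each proper face $G$. It has weight $\alpha$, and every ideal belongs to it.

To *cut* a class along a box $P\in Z_j$ of size at most $s$, replace $Z_j$ by the positive-dimensional cells given by Lemma 4. Then add to $\mathcal B$ an arbitrary subset of the boxes forming the zero-dimensional cells. This yields at most $2^{cs}$ classes. Each has smaller weight and at most $cs$ new cells. Every ideal $I$ in the original class with $P\not\subseteq Q\setminus I$ belongs to one of them.

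A *state* is a finite list of classes. Its *ordinal* is $\bigoplus\omega^{\text{weight}}$, summed over the list.

Suppose every term of a bad sequence belongs to some class of a given state. Process the terms in order, as follows. On reading $I$, choose a class to which it belongs. Replace that class by all the classes obtained by cutting it along a box $P\in X(I)\setminus\mathcal B$.

Each step strictly decreases the ordinal of the state. Each later term $I'$ still belongs to some class. To see this, suppose $I'$ belonged to the replaced class. Since $I'\not\subseteq I$, some $P\in X(I)$ is not contained in $Q\setminus I'$. This $P$ is not in $\mathcal B$, because $\mathcal B\subseteq X(I')$. So $I'$ belongs to one of the classes obtained by cutting along $P$.

The choices can be fixed so that each state depends only on the terms already read. Starting from $\mathcal C_0$, we obtain
$$w(Q)\le o(Q)\le\omega^\alpha.\tag{2}$$

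### 3.2. Sequences that make no progress along facets

Fix a control $f$.

**Lemma 5.** *For each positive integer $c_1$ there are $x_*\ge1$ and an increasing primitive recursive function $h$, with $h(x)\ge x$, such that the following holds. Let $0\le T<L$ and $x\ge\max(T,x_*)$. Let $I_0,\dots,I_{L-1}$ be bad, with $\deg I_t\le c_1(x+f(t))$. Suppose that*

$(*)$ *for each $t>T$ and each facet $G$, there is $i\le T$ with $(I_t)_G\subseteq(I_i)_G$.*

*Then $x+L-T\le F_\beta(h(x))$.*

*Proof.* Form a state from all classes obtained from $\mathcal C_0$ in one of two ways, using boxes from $X(I_0)\cup\dots\cup X(I_T)$:

* by one cut, along a box whose type has codimension at least two;
* by two successive cuts, along boxes whose types are distinct facets.

The first operation lowers a coefficient in the infinite part of $\alpha$ and leaves the higher coefficients unchanged. The second gives weight $\alpha-2$. So all weights are less than $\beta$, and the state has ordinal less than $\omega^\beta$.

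We claim that each $I_t$ with $t>T$ belongs to one of these classes. For each $i\le T$, choose $P_i\in X(I_i)$ not contained in $Q\setminus I_t$. If all the $P_i$ had the same facet $G$ as their type, (B4) would give $(I_t)_G\not\subseteq(I_i)_G$ for all $i\le T$, contrary to $(*)$. So one of the two operations applies to boxes among the $P_i$, which proves the claim.

Processing $I_{T+1},\dots,I_{L-1}$ now gives ordinals
$$\omega^\beta>\xi_0>\dots>\xi_{L-T-1}.$$
All cuts made before reaching $\xi_j$ are along boxes of size at most $s=cc_1(x+j+f(x+j))$. By (B3) and Lemma 4, the state at that point has at most $(j+1)2^{O(s)}$ classes, each with $O((j+1)s)$ cells. Thus $\|\xi_j\|$ is bounded by a fixed primitive recursive function of $x+j$. Choose a finite $k\ge1$ and $x_*\ge\|\beta\|$, independent of the sequence, so that $\|\xi_j\|\le F_k(x+j)$ whenever $x\ge x_*$.

Put $h(x)=F_k(x+k)$ and $y_j=F_k^j(h(x))$. Then
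$$y_j\ge F_k(x+k+j)\ge\|\xi_j\|+k.$$
By Fact 1, there is a descending sequence $(\eta_{j,i})_i$ below $\omega^k$ with $y_{j+1}-y_j$ terms and $\|\eta_{j,i}\|\le y_j+i$.

List the ordinals $\omega^k\xi_j+\eta_{j,i}$ in lexicographic order of $(j,i)$. They descend and lie below $\omega^{k+\beta}=\omega^\beta$. The term in position $y_j-y_0+i$ has norm at most $y_j+i$. So Fact 1 gives $y_{L-T}\le F_\beta(y_0)$. Since $y_{L-T}\ge x+L-T$, the lemma follows. ∎

### 3.3. The upper bound on $B_f$

Let $I_0,\dots,I_{L-1}$ be bad, with $\deg I_t\le d+f(t)$. Let $U_t$ be the set of pairs $(G,J)$ such that $G$ is a facet, $J$ is an ideal of $Q_G$, and $J\not\subseteq(I_i)_G$ for all $i\le t$. These sets decrease with $t$.

If $u\in I_i$ and $i\le t$, then $u+Q_G\subseteq(I_i)_G$. Hence
$$\#\{J:(G,J)\in U_t\}\le\nu_G(u).\tag{3}$$
Fix a minimal generator $u_0$ of $I_0$, and put $m=\lceil\kappa(d+f(0))\rceil$. Then $|U_0|\le\nu(u_0)\le m$. Let $T_k$ be the number of $t<L$ with $|U_t|>m-k$. Thus
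$$0=T_0\le T_1\le\dots\le T_{m+1}=L.$$
We bound $T_{k+1}$ in terms of $T_k$ and $k$, independently of $d$.

Suppose $T_{k+1}>T_k$. For $T_k\le t<T_{k+1}$, the set $U_t$ is constant and has $m-k$ elements. Let $b_G$ of them have first entry $G$. For $T_k<t<T_{k+1}$, the pair $(G,(I_t)_G)$ is not in $U_t=U_{T_k}$. So the first $T_{k+1}$ terms satisfy $(*)$ with $T=T_k$.

Let $u$ be a minimal generator of $I_t$, where $t<T_{k+1}$. By (3), the numbers $\nu_G(u)-b_G$ are nonnegative. Their sum is at most
$$\kappa(d+f(t))-(m-k)\le k+\kappa(f(t)-f(0)).$$
Applying this to both $u$ and $u_0$ gives, for every facet $G$,
$$-k\le\nu_G(u-u_0)\le k+\kappa f(t).\tag{4}$$

By the left inequality, $u-u_0+k\sigma$ lies in the cone. So the translate
$$I'_t=I_t-u_0+k\sigma+\theta$$
is an ideal of $Q$. The cone is pointed, so $\deg$ is a linear combination of the forms $\nu_G$. Hence (4) gives $\deg I'_t\le c_1(1+k+f(t))$, where $c_1$ depends only on $Q$ and its grading. Translation preserves both badness and $(*)$.

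Take $h$ and $x_*$ from Lemma 5 for this $c_1$. Since $\beta-1\ge\omega$, we may enlarge $x_*$ so that $h(z+1)+1\le F_{\beta-1}(z)$ for all $z\ge x_*$. Put $x_k=T_k+k+x_*$. Lemma 5, applied to the $I'_t$, gives
$$x_{k+1}\le F_\beta(h(x_k))+1 .$$
This also holds trivially when $T_{k+1}=T_k$.

Put $y_k=h(x_k)+1$. Then
$$y_{k+1}\le F_{\beta-1}\big(F_\beta(y_k-1)\big)=F_{\beta-1}^{\,y_k+1}(y_k-1)\le F_\beta(y_k).$$
Therefore
$$L\le y_{m+1}\le F_\beta^{m+1}(y_0)\le\Phi(m+1+y_0).$$
Since $y_0$ does not depend on $d$, this is the upper bound in Theorem B.

## 4. Lower bounds

### 4.1. Encoding an ordinal along one face

For each proper face $G$, of codimension $k$, fix a flag of faces $G=H_0\subsetneq H_1\subsetneq\dots\subsetneq H_k=Q$. Fix also vectors $w_j\in H_j\setminus H_{j-1}$.

**Lemma 6.** *There are finite sets $Y_G(\xi)\subseteq Q$ containing $0$, for $\xi<\omega^{\omega^{k-1}}$, with the following properties.*

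*(i) If $\xi>\eta$, then some $y\in Y_G(\xi)$ satisfies $y'-y\notin Q_G$ for all $y'\in Y_G(\eta)$.*

*(ii) If $x\ge1$ bounds the coefficients of $\xi$ and of its exponents, then every element of $Y_G(\xi)$ has degree at most $cx^{n+1}$.*

*Proof.* For $\delta=\omega^{k-2}b_k+\dots+b_2<\omega^{k-1}$, put $v(\delta)=\sum_{j=2}^kb_jw_j$. If $k=1$, then $\delta=0$ and $v(\delta)=0$.

Suppose $\delta>\delta'$, and let $j$ be the largest index at which their coefficients differ. Then $\ell_{H_{j-1}}$ is negative on $v(\delta')-v(\delta)+\mathbb Zw_1$. Hence
$$\big(v(\delta')-v(\delta)+\mathbb Zw_1\big)\cap Q_G=\emptyset.\tag{5}$$

Write $\xi=\omega^{\delta_1}+\dots+\omega^{\delta_l}$ with $\delta_1\ge\dots\ge\delta_l$. Let $Y_G(\xi)=\{y_0,\dots,y_l\}$, where $y_0=0$ and
$$y_i=v(\delta_i)+\Big(i+\sum_{j<i}\ell_G(v(\delta_j))\Big)w_1\qquad(1\le i\le l).$$
The values $\ell_G(y_i)$ strictly increase with $i$, and $y_i$ depends only on $\delta_1,\dots,\delta_i$.

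For (i), let $\delta'_j$ and $y'_j$ be the exponents and points of $\eta$. Let $i$ be the first position at which the two exponent lists differ, allowing the list of $\eta$ to have ended. Take $y=y_i$. For $j<i$, the point $y'_j=y_j$ has smaller $\ell_G$-value than $y$. For $j\ge i$, we have $\delta'_j<\delta_i$, so (5) applies.

For (ii), note that $l\le x(x+1)^{k-1}$ and that each $v(\delta_i)$ has coordinates $O(x)$. ∎

### 4.2. From ordinals to antichains

**Proposition 7.** *There is an integer $e\ge1$, depending only on $Q$, with the following property. For every nonzero $q\in Q$ and every $K\in\mathbb N$ there is a constant $C$ such that, given ordinals and integers*
$$\omega^\beta\nu(q)>\xi_0>\dots>\xi_{L-1},\qquad C\le x_0<\dots<x_{L-1},\qquad\|\xi_t\|\le x_t,$$
*there are ideals $I_{t,z}$, indexed by $t<L$ and $z=(z_0,\dots,z_K)\in\mathbb N^{K+1}$ with $\sum z_j=x_t$, satisfying:*

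*(a) ideals with distinct indices are incomparable;*

*(b) each $I_{t,z}$ is incomparable with every ideal $I\subseteq q+Q$ of degree at most $x_0$;*

*(c) $\deg I_{t,z}\le x_t^e$;*

*(d) $I_{t,z}$ does not depend on $\xi_\tau$ or $x_\tau$ for $\tau>t$.*

*Proof.* Implied constants may depend on $Q,q,K$. We take $C$ large compared with them.

**Splitting the ordinals.** Put $m=\nu(q)$. Consider the pairs $(G,J)$ where $G$ is a facet and $J\not\subseteq q+Q_G$ is an ideal of $Q_G$. List them as $(G^r,J^r)$, $0\le r<m$, with larger ideals first. Thus
$$r<r'\text{ and }G^r=G^{r'}\quad\Longrightarrow\quad J^r\not\subseteq J^{r'}.\tag{6}$$
The set $E_r=Q\setminus J^r$ is the union of the boxes $[u]_{G^r}$ for $u\in E_r$. These have size $O(1)$ by Lemma 2(i), so there are finitely many of them.

Let $M+1$ be the number of proper faces, so $M\ge2$. For each $r$, list the proper faces other than $G^r$ as $G^r_1,\dots,G^r_M$, in order of nondecreasing codimension. The codimensions $k_1\le\dots\le k_M=n$ do not depend on $r$, and $G^r_M=\{0\}$.

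Put $\beta_i=\omega^{k_M-1}+\dots+\omega^{k_{i+1}-1}$, so that $\beta_0=\beta$ and $\beta_M=0$. There is a unique expression
$$\xi_t=\omega^\beta r_t+\omega^{\beta_1}\xi_t^{(1)}+\dots+\omega^{\beta_M}\xi_t^{(M)},\qquad r_t<m,\quad\xi_t^{(i)}<\omega^{\omega^{k_i-1}}.$$
The tuples $(r_t,\xi_t^{(1)},\dots,\xi_t^{(M)})$ decrease lexicographically. The coefficients of $\xi^{(i)}_t$ and of its exponents are at most $x_t$.

Let $\tau_i(t)\le t$ be the first time at which the prefix $(r,\xi^{(1)},\dots,\xi^{(i-1)})$ has the value it has at time $t$. This is nondecreasing in both $i$ and $t$. Put
$$s_i(t)=x_{\tau_i(t)}^{\,n+i}.$$

**The construction.** From now on, $w_1,w_2,H_1$ come from the flag chosen for the face $\{0\}$. Thus $\ell_{H_1}(w_1)=0<\ell_{H_1}(w_2)$. Put $u_i=0$ for $i<M$, and $u_M=(K+1)w_2$. For $0\le j\le K$, put
$$\lambda_j(t,z)=jw_2+\big((K+1-j)x_t^{n+2}+z_j\big)w_1 .$$
With $r=r_t$, let $D_{t,z}$ be the union of the following boxes:

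* *layer $0$:* the boxes of $E_r$;
* *layer $i$*, for $1\le i\le M$: the boxes $[s_i(t)\sigma+u_i+y]_{G^r_i}$, for $y\in Y_{G^r_i}(\xi_t^{(i)})$;
* *markers:* the boxes $[s_M(t)\sigma+\lambda_j(t,z)]_{\{0\}}$, for $0\le j\le K$.

Set $I_{t,z}=Q\setminus D_{t,z}$. Property (d) is clear. All these boxes have size $O(x_t^{n+M})$, so Lemma 3(ii) gives (c) with $e=n+M+1$.

**Three properties of the construction.**

**(P1)** *For $1\le i\le M$, all boxes in layers $0,\dots,i-1$ have size less than $s_i(t)$.*

Put $x=x_{\tau_i(t)}$. For $1\le i'<i$, we have $\xi^{(i')}_t=\xi^{(i')}_{\tau_i(t)}$ and $s_{i'}(t)\le x^{n+i-1}$. By Lemma 6(ii), the sizes in question are $O(x^{n+i-1})$. This is less than $x^{n+i}$, because $x\ge C$.

**(P2)** *For all admissible $z,z'$:*

* $\deg\lambda_j(t,z)>\deg\lambda_{j'}(t,z')$ *if $j<j'$;*
* $\deg\lambda_j(t,z)>\deg(u_M+y)$ *for all $y\in Y_{\{0\}}(\xi_t^{(M)})$;*
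* $\deg\lambda_0(t,z)>\deg\lambda_0(t',z')$ *if $t>t'$.*

The first follows from $0\le z_j,z'_{j'}\le x_t$. The second follows from Lemma 6(ii). The third follows from $x_t^{n+2}-x_{t'}^{n+2}>x_{t'}$.

**(P3)** *With $r=r_t$, we have $(I_{t,z})_{G^r}=J^r$. For every other facet $G$, we have $(I_{t,z})_G\subseteq q+Q_G$.*

Only the boxes of layer $0$ have a type containing $G^r$. By (B1), (B2) and (B4), the sets $(I_{t,z})_{G^r}$ and $J^r$ therefore agree on $Q$. Both are invariant under $\mathbb ZG^r$, so they are equal.

For any other facet $G$, the set $D_{t,z}$ contains a box $[s\sigma]_G$ with $s\ge C$. By Lemma 2(i), every $u\in I_{t,z}$ has $\ell_G(u)>s-c$. For large $C$, the same lemma gives $u-q\in Q_G$.

**Proof of (a).** There are three non-containments to check.

*1. If $t'<t$, then $D_{t',z'}\not\subseteq D_{t,z}$.*

First suppose $r=r_t<r_{t'}$. By (P3) and (6), $J^r\not\subseteq(I_{t',z'})_{G^r}$, while $J^r=(I_{t,z})_{G^r}$. So $I_{t,z}\not\subseteq I_{t',z'}$, as required.

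Now suppose $r_t=r_{t'}=r$. Let $i$ be the first index with $\xi^{(i)}_{t'}\ne\xi^{(i)}_t$. Then $\xi^{(i)}_{t'}>\xi^{(i)}_t$, and $s_i(t')=s_i(t)=:s$. Choose $y\in Y_{G_i^r}(\xi^{(i)}_{t'})$ by Lemma 6(i). We show that the box $P=[s\sigma+u_i+y]_{G^r_i}$ of $D_{t',z'}$ lies in no box of $D_{t,z}$.

* Layers below $i$ are excluded by (P1) and (B5).
* Layer $i$ is excluded by the choice of $y$.
* Layers above $i$ are excluded because their types do not contain $G_i^r$.
* If $i<M$, the markers are also excluded by type. If $i=M$, they are excluded because $\ell_{H_1}(u_M+y)>\ell_{H_1}(\lambda_j(t,z))$ for every $j$.

By (B2), $P\not\subseteq D_{t,z}$.

*2. If $t'<t$, then $D_{t,z}\not\subseteq D_{t',z'}$.*

Consider the point $s_M(t)\sigma+\lambda_0(t,z)$ of $D_{t,z}$. We have $s_M(t)\ge s_M(t')$, so by (P1) and (B5) it avoids layers $0,\dots,M-1$ of $D_{t',z'}$. By (P2), its degree is too large for layer $M$ and for the markers of $D_{t',z'}$.

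*3. If $z\ne z'$, then $D_{t,z}\not\subseteq D_{t,z'}$.*

The two vectors have the same sum, so $z_j>z'_j$ for some $j$. Consider the point $s_M(t)\sigma+\lambda_j(t,z)$. By (P1), (B5) and (P2), it avoids all layers of $D_{t,z'}$, and all markers with index greater than $j$. Its $\ell_{H_1}$-value is too large for the markers with index less than $j$. Its degree is too large for marker $j$.

**Proof of (b).** Let $I\subseteq q+Q$ have degree at most $x_0$, and put $r=r_t$. Then $I_{G^r}\subseteq q+Q_{G^r}$, whereas $(I_{t,z})_{G^r}=J^r\not\subseteq q+Q_{G^r}$. So $I_{t,z}\not\subseteq I$.

The boxes in $X(I)$ have size at most $cx_0<s_M(t)$. By (B5), the point $s_M(t)\sigma$ lies in $I$. It also lies in $D_{t,z}$, so $I\not\subseteq I_{t,z}$. ∎

### 4.3. The width

Apply Proposition 7 with $K=0$, choosing each $x_t$ as small as the hypotheses allow. By (a) and (d), we get a map from the tree of descending sequences below $\omega^\beta\nu(q)$ to the tree of antichain sequences that preserves proper extension. The first tree has rank $\omega^\beta\nu(q)$, so $w(Q)\ge\omega^\beta\nu(q)$.

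Since $\nu$ is unbounded on $Q$, we get $w(Q)\ge\omega^{\beta+1}=\omega^\alpha$. With (2), this proves
$$w(Q)=o(Q)=\omega^\alpha.$$

### 4.4. The lower bound on $A_f$

Choose a generator $q$ with $\nu(q)=\kappa\deg q$, and put $m=\nu(q)$. Let $\varepsilon$ be as in the definition of a control. Choose $K$ with $(K-1)\varepsilon\ge e(e+1)$, and take $C$ from Proposition 7. Put
$$N_0=\max(C,\ K!,\ m,\ \|\beta\|,\ \deg q).$$
Choose $c_0\ge N_0^e$ such that $t^\varepsilon\le c_0+f(t)$ for all $t$.

We construct antichains $\mathcal L_k$ and integers $N_k\ge\max(N_0,\Phi(km))$ such that:

1. the term in position $t$ of $\mathcal L_k$ has degree at most $k\deg q+c_0+f(t)$;
2. every term of $\mathcal L_k$ has degree at most $N_k-\deg q$;
3. $N_k^e\le c_0+f(|\mathcal L_k|)$;
4. $|\mathcal L_k|\ge\Phi(km)$ if $k\ge1$.

Let $\mathcal L_0$ be empty. Given $\mathcal L_k$, put $x=N_k$ and $y=F_\beta^m(x)$. Then $y\ge\Phi((k+1)m)$. Fact 1 provides a descending sequence of length $y-x$ below $\omega^\beta m$ with $\|\xi_t\|\le x+t$. Apply Proposition 7 to it, with $x_t=x+t$.

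Let $\mathcal L_{k+1}$ consist of the translates $q+I$ for $I\in\mathcal L_k$, followed by all the $I_{t,z}$ in order of increasing $t$. By condition 2 and properties (a) and (b), this is an antichain. Put $N_{k+1}=y^{e+1}$.

The translates satisfy condition 1 by induction. The ideals $I_{0,z}$ satisfy it by (c) and condition 3. For $a\ge K!$, the number of $z\in\mathbb N^{K+1}$ with sum $a$ is
$$\binom{a+K}K\ge(a+1)^{K-1}.$$
So for $t\ge1$, the ideal $I_{t,z}$ occupies a position $j\ge(x+t)^{K-1}$. Hence
$$\deg I_{t,z}\le(x+t)^e\le j^\varepsilon\le c_0+f(j).$$
This proves condition 1.

The same count with $a=y-1$ gives $|\mathcal L_{k+1}|\ge y^{K-1}$. This proves conditions 3 and 4. All degrees are at most $y^e\le N_{k+1}-\deg q$, which proves condition 2.

For large $d$, take $k=\lfloor(d-c_0)/\deg q\rfloor$. Conditions 1 and 4 give $A_f(d)\ge\Phi(km)$, and $km\ge\kappa(d-c_0)-m$. Small $d$ are covered by enlarging the constant in the theorem. This completes the proof of Theorem B, and hence of Theorem A. ∎

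## 5. The minoring order

For finite sets $X,Y\subseteq\mathbb N^n$, the *minoring order* has $X\sqsubseteq Y$ when $Y+\mathbb N^n\subseteq X+\mathbb N^n$. The norm of $X$ is the maximum of its cardinality and of all coordinates of its elements. Following [4], let $L_g(x)$ be the maximum length of a sequence $X_0,X_1,\dots$ such that $X_i\not\sqsubseteq X_j$ for $i<j$ and $X_t$ has norm at most $g^t(x)$.

**Corollary C.** *Let $n\ge2$. Let $g$ be strictly increasing and primitive recursive, with $g(x)>x$. There is a primitive recursive function $h$ such that, for all large $x$,*
$$F_{\alpha_n}\big(\lfloor x^{1/n}/5\rfloor\big)\le L_g(x)\le F_{\alpha_n}(h(x)).$$
*The lower bound is attained by antichains.*

*Proof.* Only the first term of such a sequence can be empty. Delete the first term and pass to the generated ideals. This gives a bad sequence whose $t$-th term has degree at most
$$ng^{t+1}(x)\le ng^x(x)+ng^{t+1}(t+1).$$
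Apply Theorem A with $d=ng^x(x)$ and $f(t)=ng^{t+1}(t+1)$. Together with (1), this gives the upper bound.

For the lower bound, take $f(t)=\lfloor t^{1/(2n)}\rfloor$. The minimal generating set of an ideal of degree at most $d+f(t)$ has norm at most
$$(d+f(t)+1)^n\le(2d+2)^n+4^n+t.$$
Since $g^t(x)\ge x+t$, we get $L_g(x)\ge A_f(d)$ whenever $x\ge(2d+2)^n+4^n$. We may take $d=x^{1/n}/2-O(1)$. Theorem A and (1) finish the proof. ∎

Thus the exact level is $\alpha_n$, strictly between the bounds $\omega^{n-1}$ and $\omega^{n-1}\cdot2^n$ of [4].
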